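\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bd}{\mathbf d}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\bu}{\mathbf u}

\title{Finding maximum matchings in random graphs with given degrees in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reductions of Karp and Sipser lead to linear time matching algorithms for random regular graphs and a few related models. For general degree sequences they are not enough: a random graph can have minimum degree three and still be far from having a perfect matching. We give an algorithm that finds a maximum matching of a random graph with given degrees in $O(n)$ expected time. It works for every degree distribution with exponential tails that is non-critical in an explicit sense, and on every finite support with at least four degrees the critical distributions form a null set. One ingredient is a worst-case result: a maximum matching of any sparse vertex expander with few short odd cycles can be found in linear expected time.
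\end{abstract}

\section{Introduction}
A matching of a graph $G=(V,E)$ is a set of pairwise disjoint edges. The algorithm of Micali and Vazirani \cite{MV} computes a largest one in $O(|E||V|^{1/2})$ time, and a recent preprint \cite{OAI} gives a randomized algorithm that runs in $(|V|+|E|)^{1+o(1)}$ time. No linear time algorithm is known.

Karp and Sipser \cite{KS} began the search for linear time algorithms on sparse random graphs; see also \cite{AFP}. Chebolu, Frieze and Melsted \cite{CFM} found a maximum matching of $G_{n,c/n}$ in $O(n)$ expected time for large $c$. For prescribed degrees, Anastos and Frieze \cite{AF} did the same for degrees 3 and 4. Anastos \cite{An} extended this to regular graphs of any constant degree, and to bounded sequences of minimum degree 3 in which each degree is about $1.17$ times as frequent as the previous one, or more. Bohman and Frieze \cite{BF} obtained almost perfect matchings for log-concave sequences.

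In all these cases the graph that survives leaf removal has an almost perfect matching. Bordenave, Lelarge and Salez \cite{BLS} showed that this fails in general. For instance, if $99\%$ of the vertices have degree 3 and the rest have a large constant degree, then there are no leaves, yet most vertices cannot be matched. In this paper we treat general degree sequences, including such examples.

Let $\bd=\bd_n$ be a degree sequence on $n$ vertices such that, for constants $\kappa,K>0$,
\begin{equation}\label{tail}
\sum_v e^{\kappa d(v)}\le Kn .
\end{equation}
Suppose that the proportion of vertices of degree $j$ tends to $p_j$, where $p_0+p_1<1$. Put $\phi(s)=\sum_jp_js^j$, $\mu=\phi'(1)$, $\psi=\phi'/\mu$, $g(t)=\psi(1-t)$ and
\[
F(t)=\phi(1-g(t))+\phi(1-t)+t\phi'(1-t)-1,\qquad 0\le t\le1 .
\]
By \cite{BLS}, a maximum matching of the random graph misses $(\max F+o(1))n$ vertices. Since $F'(t)=\phi''(1-t)\,(g(g(t))-t)$, every maximizer $t$ satisfies $g(g(t))=t$, and then $F(g(t))=F(t)$. We call $p$ \emph{non-critical} if $F$ is maximized only at a pair of points $x\le y=g(x)$, possibly equal, and
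\[
\lambda:=g'(x)g'(y)<1 .
\]
So the maximum has to be non-degenerate, and unique up to the symmetry $t\mapsto g(t)$.

\begin{thm}\label{main}
Let $p$ be non-critical and let $\bd$ be as above. Let $G$ be the configuration model \cite{Bol}, or a uniformly random simple graph, with degree sequence $\bd$. There is an algorithm that always outputs a maximum matching of $G$ and runs in $O(n)$ expected time.
\end{thm}

The parameters of the algorithm and the implied constant depend on $p,\kappa,K$. The expectation is over the graph and the choices of the algorithm. The hypothesis on $p$ excludes very little.

\begin{prop}\label{generic}
Let $I$ be a finite set of at least four positive integers. Among the distributions with support $I$, the critical ones form a nowhere dense set of Lebesgue measure zero.
\end{prop}

The point mass at $k\ge3$ is non-critical, with $(x,y)=(0,1)$ and $\lambda=0$, because $g\circ g$ is then first convex and then concave. The Poisson distribution with mean $c\neq e$ is also non-critical (see \cite{KS,AFP}). We do not treat critical distributions.

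Our second theorem assumes no randomness in the graph. Let $N(X)$ be the set of vertices with a neighbor in $X$; it may meet $X$. Let $B_\ell$ be the set of vertices that lie on a closed walk of odd length at most $\ell$.

\begin{thm}\label{exp}
Fix $h,\kappa,K>0$ and $b>1$. Let $H$ be a multigraph on $n$ vertices that satisfies \eqref{tail} and
\[
|N(X)|\ge(1+h)|X|\quad\text{whenever }|X|\le n/2 .
\]
Put $\xi=\max_\ell|B_\ell|/b^\ell$. Then a maximum matching of $H$ misses $O(1+\xi)$ vertices and can be found in $O((1+\xi)n)$ expected time.
\end{thm}

Logarithmic girth gives $\xi\le1$ for a suitable $b$. Thus the running time is linear on, for example, every family of non-bipartite Ramanujan graphs of fixed degree and logarithmic girth. Short augmenting paths in non-bipartite expanders were studied in \cite{CL,ENO}, and worst-case regular graphs in \cite{GKK,DH,DHP}.

We write w.h.p.\ for ``with probability $1-o(n^{-1/2})$''.

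\section{Mechanics of the proof}
We distinguish \emph{Case I}: $x=0$, \emph{Case II}: $0<x<y$, and \emph{Case III}: $x=y$. Each vertex is \emph{frozen} independently with probability $\theta$, where $\theta=0$ in Cases I and II and $\theta$ is a small positive constant in Case III. The algorithm is as follows.

\medskip\noindent\textbf{Algorithm} \textsc{Crown-Walk}:
\begin{enumerate}
\item In Cases II and III, find an independent set $S$ of unfrozen vertices and a matching of $N(S)$ into $S$, using Lemma \ref{crown}. Keep this matching and delete $S\cup N(S)$.
\item While there is an unfrozen vertex of degree at most one, delete it. If it has a neighbor, match the two and delete the neighbor as well.
\item In Cases I and II, contract the vertices of degree two, apply Theorem \ref{exp}, and undo the contractions (Section \ref{score}). In Case III, unfreeze all vertices, repeat Step 2, and match along the cycles that remain.
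\item Search for augmenting paths in $G$, one at a time, until none exists.
\end{enumerate}
We run the Micali--Vazirani algorithm in parallel and stop when either algorithm finishes. The output is therefore always a maximum matching, and the time is always $O(n^{3/2})$. Each search in Step 4 takes $O(n)$ time \cite{GT}. Steps 1 and 2 are exact: every maximum matching of the remaining graph extends to one of $G$.

\subsection{The decomposition}
Define the \emph{surplus} $\sigma(X)=|N(X)|-|X|$. It is submodular. So among the sets of unfrozen vertices that minimize $\sigma$ there is one, $D$, that is contained in all the others. Put $A=N(D)$. Since $\sigma(X\setminus N(X))\le\sigma(X)$, the set $D$ is independent. By minimality,
\begin{equation}\label{strict}
|N(Y)\cap D|>|Y|\quad\text{for all nonempty }Y\subseteq A .
\end{equation}
In Case I we instead put $D=A=\emptyset$. The \emph{inner graph} consists of the edges between $D$ and $A$. The \emph{core} $C$ is the vertex set that remains when Step 2 is applied to $G-D-A$. Any two available deletions in Step 2 can be completed to the same result, so $C$ does not depend on their order.

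\subsection{The limiting degree distributions}
Let $F_\theta(t)=F(t)-\theta\phi(1-g(t))$. Its derivative is $\phi''(1-t)((1-\theta)g(g(t))-t)$. In Case III the function $F$ has a unique, non-degenerate maximum. For small $\theta$ so does $F_\theta$, slightly further to the left. From now on $x$ denotes this new maximizer and $y=g(x)$. The original value of $\lambda$ was $\psi'(1-x)^2$, so in Case III we may assume that $\psi'(1-x)<1$. In all three cases we now have
\begin{equation}\label{fix}
\begin{gathered}
y=\psi(1-x),\qquad x=(1-\theta)\psi(1-y),\qquad x<y,\\
\lambda:=(1-\theta)\psi'(1-x)\psi'(1-y)<1 ,
\end{gathered}
\end{equation}
and $x$ is the only maximizer of $F_\theta$ on $[0,x]$. Define
\begin{align*}
\phi_D(s)&=(1-\theta)\phi((1-y)s),\\
\phi_A(s)&=\phi(1-x+xs)-\phi(1-x)-xs\phi'(1-x),\\
\phi_C(s)&=\phi(1-y+(y-x)s)-(1-\theta)\big[\phi(1-y)+(y-x)s\phi'(1-y)\big].
\end{align*}
A bipartite degree sequence is of \emph{inner type} if the numbers of vertices of each degree on its two sides, divided by $n$, converge to the coefficients of $\phi_D$ and $\phi_A$. We use this notion only when $x>0$. A degree sequence is of \emph{core type} if these numbers converge to the coefficients of $\phi_C$ and all but $o(n)$ unfrozen vertices have degree at least two. In both definitions we also require \eqref{tail}.

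\subsection{Proof of Theorem \ref{main}}
The theorem follows from three lemmas.

\begin{lem}\label{crown}
Fix $\eta>0$. In Cases II and III, given any graph that satisfies \eqref{tail}, one can find in $O(n)$ time a set $S\subseteq D$ with $\sigma(S)\le\sigma(D)+\eta n$, together with a matching of $N(S)$ into $S$.
\end{lem}

\begin{lem}\label{structure}
Let $G$ be the configuration model and let $\eta$ be a small enough constant.
\begin{itemize}
\item[i)] W.h.p.\ the graph that remains after Step 2 is $G[C]$.
\item[ii)] W.h.p.\ the degree sequence of $G[C]$ is of core type. Suppose that it is, and condition on the frozen vertices, on $D,A,C$ and on all edges not inside $C$. Then $G[C]$ is a configuration model conditioned on an event of probability at least $1/2$.
\end{itemize}
\end{lem}

\begin{lem}\label{core}
Let $J$ be a configuration model of core type in which every unfrozen vertex has degree at least two. Let $T$ be the running time of Step 3 on $J$, and let $Z$ be the number of edges by which its output falls short of a maximum matching. There is an event $\mathcal G$, holding w.h.p., such that $\mathbf E[(T+nZ)\mathbf 1_{\mathcal G}]=O(n)$.
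\end{lem}

\noindent\textbf{Proof of Theorem \ref{main}:}
Let $G$ be the configuration model. Steps 1 and 2 take $O(n)$ time, and w.h.p.\ they leave $G[C]$. Steps 3 and 4 then take $O(T+n(Z+1))$ time. The conditioning in Lemma \ref{structure}(ii) at most doubles the expectation and the failure probability in Lemma \ref{core}. All the exceptional events together contribute $o(n^{-1/2})\cdot O(n^{3/2})$ to the expected time. Finally, under \eqref{tail} the configuration model is simple with probability bounded away from zero \cite{Ja}, which gives the result for simple graphs. \qed

\subsection{Overview}
Leaf removal may be unable to start on $G$. Step 1 removes a large \emph{crown} \cite{CFJ}, after which leaf removal finds the rest of $D$ exactly. Lemma \ref{crown} is proved in Section \ref{scrown}, by cutting at thin layers as in the trimming procedure of \cite{SW}.

Lemma \ref{structure} is proved in Section \ref{sstructure}. We locate $D$ and $C$ up to $o(n)$ vertices by warning propagation \cite{ZM,CLR}. We then use the fact that these sets are unchanged by most rewirings of the inner graph and of the core.

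In Section \ref{score} we show that the contractions of Karp and Sipser turn the core into an expander. Theorem \ref{exp} is proved in Section \ref{sexp}. It uses alternating random walks, as in \cite{GKK,DH}, but lets two walks meet in the middle. Halving a set of $k$ exposed vertices then costs about $\sqrt{kn}$ instead of $n$. A related saving for random bipartite graphs appears in \cite{NSS}.

\section{Notation and preliminary results}
\subsection{Notation}
Graphs may have loops and parallel edges. A loop at $v$ adds two to its degree and puts $v$ in $N(v)$. We write $\vol(X)$ for the sum of the degrees in $X$, and $\|\cdot\|$ for the Euclidean norm. The letter $c$ denotes small positive constants. We write $X\approx Y$ if $|X\triangle Y|=o(n)$, and ``most'' means ``all but $o(n)$''. Algorithms run on a word RAM.

By Jensen's inequality, \eqref{tail} gives
\begin{equation}\label{vol}
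\vol(X)=O\big(|X|\log(en/|X|)\big).
\end{equation}
In particular all degrees are $O(\log n)$, and only $o(n)$ vertices lie within bounded distance of a set of size $o(n)$.

\subsection{Preliminary results}
We use three standard facts about configuration models that have $m=\Theta(n)$ edges and satisfy \eqref{tail}.
\begin{itemize}
\item[(F1)] A function that changes by at most $a$ when two edges are switched deviates from its mean by $s$ with probability at most $2\exp(-cs^2/(a^2n))$; see \cite{Wo}.
\item[(F2)] Color the half-edges with a bounded number of colors, in proportions $q$ with entropy $\mathcal H(q)$, and let $\iota$ be an involution of the colors. The probability that all but $\varepsilon n$ edges join some color to its image under $\iota$ is at most $\exp(-m\mathcal H(q)+\varepsilon'n+o(n))$, where $\varepsilon'\to0$ as $\varepsilon\to0$. This is Stirling's formula.
\item[(F3)] Retain a uniformly random set of $rm$ edges, where $r\sum_vd(v)(d(v)-1)\le2m(1-c)$. Measure volumes in the original graph. Then the retained graph has $O(1)$ independent cycles in expectation. W.h.p.\ each of its components has volume $O(\log n)$ and at most one cycle, and the sum of $e^{\kappa'\vol}$ over the components is $O(n)$ for some constant $\kappa'>0$.
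\end{itemize}
For (F3), the exploration of a component is dominated by a random walk with negative drift and exponential moments, and each step closes a cycle with probability $O(\vol/n)$. The last assertion follows from (F1), with $\kappa'$ small, after truncating the volumes at $O(\log n)$.

\begin{thm}[{\cite[Theorem 3]{BLS}}]\label{bls}
Suppose that a sequence of bipartite graphs with sides $a,b$ converges locally to the unimodular two-type Galton--Watson tree. Let the limiting numbers of vertices of each degree, divided by $n$, have generating functions $\phi_a,\phi_b$, where $0<\phi_a'(1)=\phi_b'(1)<\infty$. Then a maximum matching misses $(\max_{[0,1]}F_{ab}+o(1))n$ vertices of side $a$, where
\[
F_{ab}(t)=\phi_a\Big(1-\frac{\phi_b'(1-t)}{\phi_b'(1)}\Big)-\phi_b(1)+\phi_b(1-t)+t\phi_b'(1-t).
\]
\end{thm}

This applies, in probability, to configuration models and to their vertex percolations. For a non-bipartite model we apply it to the bipartite double cover, where by K\H{o}nig's theorem it computes $-\min\sigma$. Substituting \eqref{fix} gives
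\begin{equation}\label{restrict}
F_{DA}(t)=F_\theta(xt),\qquad F_{CC}(t)=F(x+(y-x)t)-F(x)\quad(\theta=0).
\end{equation}

The next lemma uses a form of the auction algorithm; compare \cite{Kh}.

\begin{lem}\label{auction}
Consider a bipartite graph between $O(n)$ bidders and $O(n)$ slots, in which the squares of the degrees of the bidders sum to $O(n)$. Suppose that $|N(Y)|\ge(1+c)|Y|$ for every set $Y$ of bidders. Then a matching that covers the bidders can be found in $O(n)$ time.
\end{lem}
\begin{proof}
All slots start at price $0$. Repeatedly, an unmatched bidder takes its cheapest neighbor, evicts the current holder, and raises the price by one. Let $Z_\ell$ be the set of slots of price at least $\ell$. For $\ell\ge2$ these slots are held by bidders whose neighbors all lie in $Z_{\ell-1}$. So $|Z_{\ell-1}|\ge(1+c)|Z_\ell|$ at all times, and the process ends.

A bidder $u$ finds its cheapest neighbor with a pointer that passes through its list once for each price level. If its final slot has price $q(u)$, then its total work is $O(d(u)q(u))$. The geometric decay of $|Z_\ell|$ gives $\sum_uq(u)^2=O(n)$, and the Cauchy--Schwarz inequality finishes the proof.
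\end{proof}

\section{Proof of Lemma \ref{crown}}\label{scrown}
Choose a constant $R$ such that all but $\eta n/2$ vertices have no vertex of degree above $R$ within distance one. Let $V_0$ be the set of unfrozen vertices with this property. Then $\sigma(D\cap V_0)\le\sigma(D)+\eta n/2$. Let $\delta\le\eta/12$ be a power of $1/2$, and put $\delta_j=2^{-j}\delta$.

Regard $N(V_0)$ and $V_0$ as the two sides of a bipartite graph of bounded degree; a vertex may occur on both sides. We maintain a set $S$, initially $V_0$, and a flow from $N(S)$ to $S$, initially zero. Each vertex of $N(S)$ wants to send one unit. Let $k_j$ be the total amount that is unsent at the start of round $j$.

In round $j=0,1,\dots$ the vertices of $S$ have capacity $1-\delta-\delta_j$, and all flow values are multiples of $\delta_j$. We perform $H_j$ blocking flow phases of Dinic's algorithm, where $H_0=\delta^{-2}$ and $H_j=16/\delta_j$ for $j\ge1$. Afterwards every augmenting path contains more than $H_j$ vertices of $S$. So a breadth-first search from the unsatisfied senders produces layers $L_1,\dots,L_{H_j}\subseteq S$ of saturated vertices. Let $L_i$ be the smallest layer, and delete $L_1,\dots,L_i$ from $S$. Every sender that was unsatisfied, or that sent flow to a layer before $L_i$, has now left $N(S)$. Hence $k_{j+1}\le|L_i|$. We stop when nothing is unsent.

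We have $k_1\le\delta^2n$. At the start of round $j\ge1$ every vertex of $S$ has spare capacity at least $\delta_j$. So at most $k_j/\delta_j$ vertices are saturated in that round, and $k_{j+1}\le k_j/16$. The searches of the round touch $O(k_j/\delta_j)$ edges, each carrying at most $1/\delta_j$ multiples of $\delta_j$. The round therefore costs $O(k_j/\delta_j^3)=O(2^{-j}n)$. Round $0$ costs $O(n)$, so the total is $O(n)$.

Let $S_1$ be the set $S$ after round $0$. The flow found in that round has value at least $(1-2\delta)|V_0\setminus S_1|+|N(S_1)|-k_1$. For any $X\subseteq V_0$ its value is at most $|V_0\setminus X|+|N(X)|$. Hence $\sigma(S_1)\le\sigma(X)+3\delta n$. The later rounds delete at most $\sum_{j\ge1}k_j/\delta_j\le3\delta n$ vertices. So the final set satisfies $\sigma(S)\le\sigma(D)+\eta n$.

The final flow shows that $|N(Y)\cap S|\ge|Y|/(1-\delta)$ for all $Y\subseteq N(S)$. Lemma \ref{auction} then gives the matching. The same inequality, with $Y=N(S)\setminus N(S')$, shows that $\sigma(S')>\sigma(S)$ for every proper subset $S'$ of $S$. By submodularity, $\sigma(S\cap D)\le\sigma(S)+\sigma(D)-\sigma(S\cup D)\le\sigma(S)$. Therefore $S\subseteq D$. \qed

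\section{Proof of Lemma \ref{structure}}\label{sstructure}
We need three auxiliary lemmas. The first two control large and small sets in models of inner and core type. The third shows that the inner graph and the core are of these types.

\begin{lem}\label{large}
For every $\rho>0$ there is $c>0$ such that, for large $n$, each of the following holds with probability at least $1-e^{-cn}$.
\begin{itemize}
\item[a)] In a configuration model of inner type, every set $Y$ on the $A$-side with $|Y|\ge\rho n$ has $\sigma(Y)\ge cn$.
\item[b)] In a configuration model $J$ of core type, every set $X$ of unfrozen vertices with $\rho n\le|X|\le|V(J)|-\rho n$ has $\sigma(X)\ge cn$.
\end{itemize}
\end{lem}
For an independent set $X$ and small $\rho$, the upper bound on $|X|$ in (b) is automatic. Indeed, the complement of $X$ has at least half of the volume.

\begin{proof}
A switching changes the smallest surplus in question by at most four. By (F1) it is enough to prove the statements with probability tending to one. Below, $\delta$ is a small constant, and $o(\delta)$ refers to letting first $n\to\infty$ and then $\delta\to0$.

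\emph{Part (a).} Delete each vertex of the $D$-side with probability $\delta$. By Theorem \ref{bls} and \eqref{restrict}, the number of surviving vertices on this side that a maximum matching misses is $o(n)$ plus $n$ times
\[
\max_{t\le1-\delta}\Big[F_\theta(xt)-\delta\,\phi_D\Big(1-\frac{\phi_A'(1-t)}{\phi_A'(1)}\Big)\Big].
\]
The function $F_\theta(xt)$ is maximized only at $t=1$, where it equals $\phi_D(1)-\phi_A(1)$. Also $\phi_A'(0)=0$. So the maximum above is at most $(1-\delta)\phi_D(1)-\phi_A(1)+o(\delta)$, and the matching misses only $o(\delta)n$ vertices of the $A$-side. Choose a set $Y$ of smallest surplus, subject to $|Y|\ge\rho n$, before the deletions. Then $(1-\delta)|N(Y)|\ge|Y|-o(\delta)n$. For small $\delta$ this gives $\sigma(Y)\ge\delta\rho n/2$.

\emph{Part (b), Case III.} We have $\phi_C''(1)/\phi_C'(1)=\psi'(1-x)<1$, so the local limit of $J$ is a finite tree. Hence most vertices lie in tree components whose unfrozen vertices all have degree at least two. All but $\rho n/2$ vertices lie in such components of size at most a constant $R$. By counting edges, each such component that meets $X$ contributes at least one to $\sigma(X)$. Therefore $\sigma(X)\ge\rho n/(2R)-o(n)$.

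\emph{Part (b), Cases I and II.} Delete each vertex $v$ with probability $\min\{1,\delta d(v)\}$. The generating function of the remaining graph is
\[
\tilde\phi(s)=\sum_j\big([s^j]\phi_C\big)\,(1-\delta j)_+\,(\beta+(1-\beta)s)^j ,
\]
where $\beta=O(\delta)$ is the probability that a neighbor is deleted. On $[0,1]$ it is within $O(\delta)$ of $\phi_C$, together with its first two derivatives. Let $\tilde F$ be the corresponding function of Theorem \ref{bls}. Then $\tilde F'=F_{CC}'+O(\delta)$. Since $\phi_C$ has no terms of degree below two, $\tilde\phi(0)=O(\delta^2)$ and $\tilde\phi'(0)=O(\delta)$. It follows that $\tilde F(0)$ and $\tilde F(1)$ are $O(\delta^2)$. Hence
\[
\tilde F(t)\le F_{CC}(t)+O(\delta)\min\{t,1-t\}+O(\delta^2).
\]
By \eqref{restrict} and non-criticality, $F_{CC}<0$ on $(0,1)$. So $\max\tilde F\le o(\delta)$. Apply this to the surviving part of a set $X$ chosen before the deletions. We obtain
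\begin{equation}\label{cross}
\sigma(X)\ge\delta\big(\vol(N(X))-\vol(X)\big)-o(\delta)n .
\end{equation}

It remains to show that $\vol(N(X))-\vol(X)\ge\varepsilon n$ for some $\varepsilon=\varepsilon(\rho)>0$. This difference counts the half-edges at $N(X)$ whose partners are not at $X$. Give each vertex, and its half-edges, the color $(\mathbf 1_X,\mathbf 1_{N(X)})$, and let $\iota$ swap the two coordinates. If the difference is below $\varepsilon n$, then all but $\varepsilon n$ edges respect $\iota$. Let $q$ be the vector of color proportions among the $2m$ half-edges. Both $X$ and its complement have linear volume, so $\max_iq_i\le1-c$. Every vertex coloring with proportions $q$ has $\prod_vq_{\mathrm{color}(v)}^{d(v)/2}=e^{-m\mathcal H(q)}$. The number of these colorings is therefore at most
\[
e^{m\mathcal H(q)}\prod_v\sum_iq_i^{d(v)/2}.
\]
The factor of $v$ is at most $4$ for the $o(n)$ vertices of degree below two. It equals $1$ if $d(v)=2$, and it is at most $\sqrt{1-c}$ if $d(v)\ge3$. The last kind of vertex has positive density, since $\phi_C''(0)/\phi_C'(1)=\psi'(1-y)$ and $\phi_C''(1)/\phi_C'(1)=\psi'(1-x)$ have product $\lambda<1$. By (F2), for small $\varepsilon$ the expected number of such colorings, over all $q$, is exponentially small. Now take $\delta$ small in \eqref{cross}.
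\end{proof}

For small sets we count stopping sets, as is done for error-correcting codes \cite{OVZ}. Suppose that some vertices, all of degree at least two, are called \emph{sources}. A \emph{knot} is a nonempty independent set $Y$ of sources such that every vertex of $N(Y)$ receives at least two edges from $Y$. A knot satisfies $\vol(Y)\ge|Y|+|N(Y)|$, and it is \emph{dense} if this inequality is strict. A knot that is not dense forms disjoint cycles with $N(Y)$, and its sources have degree two.

\begin{lem}\label{small}
Consider one of the following configuration models.
\begin{itemize}
\item A model of inner type, in which the sources are the vertices of the $A$-side.
\item A model of core type, in which the sources are the unfrozen vertices.
\end{itemize}
Assume that all sources have degree at least two. There are $\rho>0$ and $\lambda_1<1$ such that, for $k\le\rho n$, the expected number of knots of volume $k$ is $O(\lambda_1^k)$, and the expected number of dense ones is $O(k\lambda_1^k/n)$.
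\end{lem}
\begin{proof}
Let $E$ be the number of half-edges, counted on one side in the bipartite case. Let $n_2$ be the number of sources of degree two. Let $N_2=\sum\binom{d(a)}2$, summed over the $D$-side in the bipartite case and over all vertices otherwise. The generating functions show that $4n_2N_2/E^2\to\lambda$, except for the core in Case III. There $4n_2N_2/E^2\le(2N_2/E)^2\to\psi'(1-x)^2$. So the limit superior is always below one.

To specify a knot of volume $k$, choose $Y$ and then $k$ partner half-edges, with none or at least two at each vertex. They are paired with the half-edges of $Y$ with probability at most $k!/(E-2k)^k$. Let $j=2(k-|Y|-|N(Y)|)$. For $s,t>0$ and $z\ge1$, the sum of $z^j$ over all these choices is at most
\[
(st)^{-k}\prod_{u\text{ source}}\big(1+z^{d(u)-2}s^{d(u)}\big)\prod_a\Big(1+\sum_{i\ge2}\binom{d(a)}iz^{i-2}t^i\Big).
\]
Suppose that $zs,zt\le\varepsilon$, a small constant. By \eqref{tail} the two products are then at most $\exp(n_2's^2)$ and $\exp(N_2't^2)$, where $n_2'-n_2$ and $N_2'-N_2$ are fixed multiples of $\varepsilon n$. Choose $\varepsilon$ so that $4n_2'N_2'/E^2$ stays bounded below one. Take $s^2=k/(2n_2')$, $t^2=k/(2N_2')$ and $z=c\sqrt{n/k}$, which is at least one if $\rho$ is small. By Stirling's formula, the expected sum of $z^j$ over the knots of volume $k$ is at most
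\[
3\sqrt k\,\big(4n_2'N_2'/(E-2k)^2\big)^{k/2}=O(\lambda_1^k).
\]
Dense knots have $j\ge2$, which gives the extra factor $z^{-2}=O(k/n)$.
\end{proof}

\begin{lem}\label{locate}
W.h.p.\ the degree sequence of $G[C]$ is of core type and, in Cases II and III, that of the inner graph is of inner type.
\end{lem}
\begin{proof}
\emph{Warning propagation.} Give each half-edge an \emph{input} from $\{\sL,\sU,\sW\}$. The \emph{output} of a half-edge at $v$ is
\begin{itemize}
\item $\sW$, if another half-edge at $v$ has input $\sL$;
\item $\sL$, if $v$ is unfrozen and all its other half-edges have input $\sW$;
\item $\sU$, otherwise.
\end{itemize}
An edge is \emph{consistent} if the input of each of its half-edges is the output of the other one.

Start with independent inputs of law $\pi=(x,\,y-x,\,1-y)$. In each round, replace every input by the output of the partner half-edge. On the Galton--Watson limit of $G$, \eqref{fix} shows that the inputs at a vertex remain independent with law $\pi$. Consider one input in rounds $r$ and $r+1$. Let $a_r$ be the probability that exactly one of its two values is $\sL$, and let $b_r$ be the probability that exactly one is $\sW$. By the convexity of $\psi$,
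\begin{align*}
a_{r+1}&=2\big(x-(1-\theta)\psi(1-y-b_r/2)\big)\le(1-\theta)\psi'(1-y)\,b_r,\\
b_{r+1}&=2\big(y-\psi(1-x-a_r/2)\big)\le\psi'(1-x)\,a_r .
\end{align*}
As $\lambda<1$, both sequences tend to zero.

For fixed $r$, local counts in $G$ change by a power of $\log n$ under a switching, or under a change of one vertex state or initial input. So they are concentrated, by (F1) and Azuma's inequality. Letting $r\to\infty$ slowly, we obtain w.h.p.\ inputs with the following properties.
\begin{itemize}
\item[(P1)] The number of vertices with any given degree, frozen state and word of inputs is within $o(n)$ of its mean under independent inputs of law $\pi$.
\item[(P2)] Most edges are consistent.
\item[(P3)] For each fixed $\ell$ there are at most $(\mu\lambda^\ell+o(1))n$ non-backtracking walks $v_0u_0v_1u_1\dots v_\ell u_\ell$ of the following kind. The vertices $u_0,\dots,u_{\ell-1}$ are unfrozen and have only inputs $\sW$ off the walk, and $v_1,\dots,v_\ell$ have no input $\sL$ off the walk.
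\end{itemize}
In (P3), each such $u_i$ contributes a factor $(1-\theta)\psi'(1-y)$ and each such $v_i$ a factor $\psi'(1-x)$.

Partition the vertices by their inputs:
\begin{itemize}
\item $D_0$: unfrozen, with all inputs $\sW$;
\item $A_0$: at least two inputs $\sL$;
\item $P_0$: exactly one input $\sL$;
\item $Q_0$: unfrozen, with no input $\sL$ and exactly one input $\sU$;
\item $C_0$: all other vertices.
\end{itemize}
Away from the inconsistent edges, the output rule gives the following picture. The edges at $D_0$ lead to $A_0$, and they are the edges that carry $\sL$ in one direction and $\sW$ in the other. The edges inside $C_0$ are those that carry $\sU$ in both directions. By (P1), these two graphs have degree sequences of inner type (if $x>0$) and of core type.

Call a directed edge $u\to v$ \emph{forced} if $v\in P_0$ and its input $\sL$ comes from $u$. Then $u$ is unfrozen, $u\in P_0\cup Q_0$, and every other edge at $u$ leads to $A_0\cup P_0$. The forced edges form a perfect matching of $P_0\cup Q_0$, where an edge may be forced in both directions. If another edge at $u$ leads to $w\in P_0$, we call the forced edge into $w$ a \emph{successor} of $u\to v$. A chain of $\ell$ successors gives a walk as in (P3). Since $\ell$ is arbitrary, we get the following.
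\begin{itemize}
\item[($*$)] Let $\Pi$ be a set of forced edges. If most members of $\Pi$ have a successor in $\Pi$, or most have a predecessor in $\Pi$, then $|\Pi|=o(n)$.
\end{itemize}

\emph{Transferring Lemma \ref{large}.} Fix the frozen vertices. There are at most $\exp(2m\mathcal H(\pi)+o(n))$ assignments of inputs that satisfy (P1). In each of them the pairs (input, output) have asymptotic law $\pi\otimes\pi$. By (F2), each one satisfies (P2) with probability at most $\exp(-2m\mathcal H(\pi)+o(n))$. So the expected number of assignments with (P1) and (P2) is at most $e^{o(n)}$.

Given the assignment and its inconsistent edges, the consistent edges between $D_0$ and $A_0$ form a configuration model, and so do those inside $C_0$. Lemma \ref{large} fails for them with probability $e^{-cn}$. Hence w.h.p.\ its conclusions hold for every such assignment, and in particular for ours. In Case I we have $|A_0|=o(n)$, and part (a) is not needed.

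\emph{Almost optimal sets.} Let $X$ be an independent set of unfrozen vertices with $\sigma(X)\le|A_0|-|D_0|+o(n)$. Put $Y=A_0\setminus N(X)$. Then $\sigma(X)-|A_0|+|D_0|$ is the sum of four terms:
\begin{gather*}
|D_0\setminus X|-|Y|,\qquad |N(X)\cap D_0|-|X\cap A_0|,\qquad |N(X)\cap C_0|-|X\cap C_0|,\\
|N(X)\cap(P_0\cup Q_0)|-|X\cap(P_0\cup Q_0)| .
\end{gather*}
Note that $N(Y)\cap D_0\subseteq D_0\setminus X$. The first three terms are at least $-o(n)$ by Lemma \ref{large}, and so is the fourth, because of the forced matching. All four are therefore $o(n)$. Using Lemma \ref{large} again, we obtain:
\begin{itemize}
\item[(Q1)] $X$ contains most of $D_0$, and $N(X)$ contains most of $A_0$.
\item[(Q2)] $X\cup N(X)$ contains only $o(n)$ vertices of $C_0$.
\item[(Q3)] For most forced edges $uv$, we have $u\in X\Leftrightarrow v\in N(X)$ and $v\in X\Leftrightarrow u\in N(X)$.
\end{itemize}

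\emph{The core.} Let $X$ consist of $D$ and of the vertices that are deleted from $G-D-A$ because their degree is at most one. This set is independent, and $C=V\setminus(X\cup N(X))$. In Cases II and III we have $\sigma(X)\le\sigma(D)\le\sigma(D_0)$. In Case I, most vertices of $D_0$ are isolated, and $-\sigma(X)$ is at least the number of isolated vertices of $G$. So (Q1)--(Q3) apply to $X$.

Let $\Pi$ be the set of forced edges inside $C$. If $u\to v$ is in $\Pi$, then $u$ is unfrozen, so it has a second edge into $C$. By (Q1), for most members of $\Pi$ this edge leads to $P_0$. By (Q3), it then gives a successor in $\Pi$. Now ($*$) and (Q1)--(Q3) show that $C\approx C_0$.

\emph{The inner graph.} In Cases II and III, apply (Q1)--(Q3) to $X=D$. By \eqref{strict}, every vertex of $A$ has at least two neighbors in $D$.

First let $\Pi$ be the set of forced edges $u\to v$ with $v\in D$. The vertex $u\in A$ has a second neighbor in $D$, which for most members lies in $P_0$. This gives a successor in $\Pi$. By ($*$), $|D\cap P_0|=o(n)$.

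Next let $\Pi$ be the set of forced edges $u\to v$ with $u\in D$. The vertex $v\in A$ has a second neighbor $w\in D$. As $w$ does not send $\sL$ to $v$, it is not in $D_0$. For most members it is also outside $A_0\cup C_0\cup P_0$, and so $w\in Q_0$. The forced edge leaving $w$ is then a predecessor in $\Pi$. By ($*$), $|D\cap Q_0|=o(n)$.

Thus $D\approx D_0$ and $A\approx A_0$. The lemma now follows from (P1) and \eqref{vol}.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{structure}:}
In Case I, part (i) holds by definition. Moreover, every re-pairing of the half-edges inside $C$ leaves $C$ unchanged, so $G[C]$ is an unconditioned configuration model. Together with Lemma \ref{locate} this gives (ii). Now consider Cases II and III.

Say that a graph is \emph{Hall} if $\sigma(X)\ge0$ for all sets $X$ of unfrozen vertices. An independent set $D'$ of unfrozen vertices is the smallest minimizer of $\sigma$ if and only if
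\begin{equation}\label{char}
\text{$D'$ and $N(D')$ satisfy \eqref{strict}, and $G-D'-N(D')$ is Hall.}
\end{equation}
Necessity is clear. For sufficiency, split a set $X$ into its parts in $D'$, in $N(D')$ and in the rest of $G$. Count their neighbors in $N(D')$, in $D'$ and in the rest, respectively. This gives $\sigma(X)\ge\sigma(D')$, and by \eqref{strict} the inequality is strict for proper subsets of $D'$.

\emph{Part (i).} Condition on the frozen vertices, on $D$ and $A$, and on all edges that avoid $D$. By Lemma \ref{locate} we may assume that the resulting degree sequence is of inner type. By \eqref{char}, the inner graph is a bipartite configuration model conditioned on \eqref{strict}.

We claim that \eqref{strict} has probability bounded away from zero. A minimal nonempty set that violates it is a knot. Large violating sets are excluded by Lemma \ref{large}(a), and small dense knots by Lemma \ref{small}. The remaining knots are unions of cycles whose sources have degree two. By the method of moments, the number of such cycles with at most $\ell$ edges is asymptotically Poisson, with mean bounded uniformly in $\ell$. By Lemma \ref{small}, the expected number of small knots of volume above $\ell$ is $O(\lambda_1^\ell)$. Taking $\ell$ large proves the claim. Hence, even after the conditioning, w.h.p.\ Lemma \ref{large}(a) holds and there is no dense knot of volume at most $\rho n$.

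Let $Y_1=A\setminus N(S)$. In the inner graph, $\sigma(Y_1)\le|D\setminus S|-|Y_1|=\sigma(S)-\sigma(D)\le\eta n$. For small $\eta$, Lemma \ref{large}(a) and \eqref{vol} give $\vol(Y_1)\le\rho n$.

The order in Step 2 does not matter, so process the vertices of $D$ first, for as long as possible. Let $Y\subseteq Y_1$ be the remaining part of $A$. A vertex of $D$ is deleted only when all its neighbors are gone or are deleted with it. So all of $N(Y)\cap D$ remains, and each of these vertices has at least two edges to $Y$. If $Y$ is nonempty, then it is a knot of the inner graph, and by \eqref{strict} it is dense. Hence $Y=\emptyset$. We have reached $G-D-A$, and Step 2 continues to $G[C]$.

\emph{Part (ii).} The graph $G-D-A$ is Hall, so Step 2 deletes from it only matched pairs. It follows that $G[C]$ is Hall. Conversely, take any re-pairing of the half-edges inside $C$ that is Hall. It keeps $G-D-A$ Hall, so by \eqref{char} it preserves $D$ and $A$, and hence also $C$. Thus $G[C]$ is a configuration model conditioned on being Hall. A minimal set of unfrozen vertices with negative surplus is independent, and it is a dense knot. By Lemmas \ref{large}(b) and \ref{small}, a model of core type is therefore Hall with probability $1-o(1)$. \qed

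\section{Proof of Lemma \ref{core}}\label{score}
In Case III the model is subcritical, since $\psi'(1-x)<1$. By (F3), w.h.p.\ every component has at most one cycle. Leaf removal then leaves disjoint cycles, and Step 3 finds a maximum matching in $O(n)$ time. From now on consider Cases I and II, where $J$ has minimum degree at least two.

\emph{The contraction.} Call the vertices of degree at least three \emph{branch vertices}. Apart from cycle components, $J$ consists of the branch vertices and of \emph{links} between them, which are paths whose interior vertices have degree two. A link is \emph{odd} or \emph{even} according to its number of interior vertices. Given the links, their ends are attached to the half-edges of the branch vertices by a uniformly random bijection.

In the limit, a proportion $q=\psi'(1-y)<1$ of the half-edges belong to vertices of degree two. So the expected number of cycle components is $O(1)$, and w.h.p.\ all links and cycle components have length $O(\log n)$. By (F1), w.h.p.\ the proportion of odd links is $q/(1+q)+o(1)$. Let $\nu$ be the limit of $\sum d(d-1)/\sum d$ over the branch vertices. Then $\psi'(1-x)=q+(1-q)\nu$, and $\lambda=q(q+(1-q)\nu)<1$ is equivalent to $q\nu/(1+q)<1$. Thus (F3) applies to the graph formed by the odd links. We call its components \emph{clusters}.

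Choose a spanning tree of links in each cluster. Let $\zeta$ count the other odd links and the cycle components, so that $\zeta$ has expectation $O(1)$. Discard the interiors of these links, and discard the cycle components. Contract each tree to a single vertex, and replace each even link by an edge. All this can be done by repeatedly merging a vertex of degree two with its two neighbors.

Keep the two half-edges of each discarded link. Then every contracted vertex has degree at least three. Given the odd links, the even links pair the other half-edges uniformly. We add the loose half-edges to this pairing two at a time. If $E$ half-edges are currently paired, then with probability $1/(E+1)$ we pair the two new ones with each other. Otherwise we break a uniformly random oriented edge and pair its ends with them. The resulting graph $H$ is exactly a configuration model, given its degrees, and at most $2\zeta$ of its edges are artificial. By (F3), w.h.p.\ $H$ satisfies \eqref{tail} with new constants. It has linear volume, and so it has $\Theta(n)$ vertices.

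A tree of odd links has a perfect matching after the removal of any one branch vertex. So a matching of $H$ that misses $k$ vertices gives, in linear time, a matching of $J$ that misses $k+O(\zeta)$ vertices. It remains to check that Theorem \ref{exp} applies to $H$ w.h.p., and that $\mathbf E\,\xi=O(1)$.

\emph{Small sets.} Let $t=\lceil5s/4\rceil$. By \eqref{vol}, the probability that some $s\le\rho n$ vertices of $H$ span $t$ edges is at most
\[
\Big(\frac{en}s\Big)^s\Big(\frac{O(s\log^2(en/s))}n\Big)^t .
\]
We have $t-s\ge\max\{1,t/5\}$, so for small $\rho$ these bounds sum to $n^{-1+o(1)}$. Suppose that $|X|\le\rho n/3$ and $|N(X)|<1.2|X|$, and put $i=|X\cap N(X)|$. Then $X\cup N(X)$ has fewer than $2.2|X|-i$ vertices. It spans at least $3(|X|-i)+1.5i\ge\frac54(2.2|X|-i)$ edges. So w.h.p.\ there is no such $X$.

\emph{Large sets.} Suppose that a vertex $v$ of degree two is merged with its neighbors $a,a'$ into a vertex $w$. Let $X$ be a set in the new graph. Lift it by replacing $w$ with $a,a'$ if $w\in X$, and by adding $v$ if $w\in N(X)$. This does not increase the surplus. W.h.p.\ the discarded vertices and the artificial edges affect surpluses by only $o(n)$. So Lemma \ref{large}(b), applied to $J$, gives $\sigma(X)\ge cn$ in $H$ whenever $\rho n/3\le|X|\le|V(H)|/2$.

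\emph{Odd walks.} A vertex of $B_\ell$ lies on a cycle, or on a path leading to a cycle, with at most $\ell$ edges in all. The degrees of $H$ have bounded third moment. So for $\ell\le\log n$ the expected number of these subgraphs is at most $b_0^\ell$, for a constant $b_0\ge e$. For larger $\ell$ we have $|B_\ell|\le b_0^\ell$ trivially. With $b=2b_0$ we get $\mathbf E\,\xi\le\sum_\ell2^{-\ell}$.

Theorem \ref{exp} now gives expected time $O(n)$, and $Z=O(1+\xi+\zeta)$. \qed

\section{Proof of Theorem \ref{exp}}\label{sexp}
We first construct transition probabilities under which alternating walks mix rapidly, whatever the current matching. We then show that pairs of walks produce many augmenting paths.

We may assume that $1/h$ is an integer. If $|X|>n/2$, then $V\setminus N(X)$ has all its neighbors in $V\setminus X$. Applying the hypothesis to this set gives, for all $X$,
\begin{equation}\label{two}
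\sigma(X)\ge\tfrac h2\min\{|X|,\,n-|X|\}.
\end{equation}
Let $\bu$ denote the uniform distribution on $V$.

\begin{lem}\label{mix}
There is a constant $\gamma\le1/100$ with the following property, where $\tau=1-\gamma$. In $O(n)$ time one can compute a stochastic matrix $z$, supported on the edges of $H$, whose entries are multiples of a positive constant. For every permutation matrix $M$ and every distribution $\pi$, the matrix $P=zM$ satisfies
\[
\|\pi P^i-\bu\|\le\tau^i\|\pi\|+2\gamma^2/\sqrt n\qquad(i\ge0).
\]
\end{lem}
\begin{proof}
Let $R$ be a large integer, and put $\beta=h/4$, $\gamma=h^4/(2000R^6)$ and $\varepsilon=\gamma^6$. Call the vertices of degree above $R$ \emph{hubs}, and let $\Lambda$ be the set of vertices within distance two of a hub. By \eqref{tail} and \eqref{vol}, $|\Lambda|/n$ is exponentially small in $R$. So we may assume that $|\Lambda|\le\varepsilon n/4$.

Start with $z(u,a)=\beta/R$ for all adjacent non-hubs $u,a$. Let $r(v)\le\beta$ be the resulting sum of row $v$, which is also the sum of column $v$. Row $u$ still has demand $1-r(u)$. Give column $a$ the remaining capacity $1+\varepsilon-r(a)-\beta\mathbf 1_\Lambda(a)$. For any $X$ we have
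\[
r(N(X))-r(X)\le\beta\min\{|N(X)|,\,n-|X|\}\le\sigma(X)/2 .
\]
Also $\beta|N(X)\cap\Lambda|$ is at most $\sigma(X)/2$ if $|X|\le n/2$, and at most $\varepsilon|X|/2$ otherwise. So the capacity of $N(X)$ exceeds the demand of $X$ by at least $\varepsilon|X|/2$. Split the demands and capacities into units of constant size and apply Lemma \ref{auction}. This completes $z$ to a stochastic matrix with column sums $s_a\le1+\varepsilon-\beta\mathbf 1_\Lambda(a)$.

Let $E'$ be the set of pairs of non-hubs that have a common non-hub neighbor, and put
\[
Q(f)=\sum_{a\in\Lambda}f_a^2+\sum_{aa'\in E'}(f_a-f_{a'})^2 .
\]
Then
\begin{equation}\label{dirichlet}
\|zf\|^2=\sum_as_af_a^2-\sum_u\sum_{a<a'}z(u,a)z(u,a')(f_a-f_{a'})^2\le(1+\varepsilon)\|f\|^2-\frac{\beta^2}{R^2}Q(f).
\end{equation}

We bound $Q$ from below by Cheeger's argument. Let $|Y|\le n/2$ and $Y'=Y\setminus\Lambda$. By \eqref{two}, at least $\sigma(Y')+\sigma(V\setminus Y')\ge h|Y'|$ vertices have neighbors both inside and outside $Y'$. These vertices and their neighbors are not hubs. So at least $h|Y'|/R$ vertices outside $Y'$ are joined to $Y'$ in $E'$. Consequently
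\[
|Y\cap\Lambda|+|\{\text{pairs of $E'$ leaving }Y\}|\ge h|Y|/(2R).
\]
Let $f\ge0$ be supported on at most $n/2$ vertices. Sum this inequality over the level sets of $f^2$, and use Cauchy--Schwarz and the fact that $E'$ has degrees at most $R^2$. This gives $Q(f)\ge h^2\|f\|^2/(12R^4)$.

Now let $f$ have sum zero and median $f_0$, so that $f_0^2\le2\|f\|^2/n$. Applying the last bound to the positive and negative parts of $f-f_0$ yields
\[
\frac{h^2\|f\|^2}{12R^4}\le Q(f-f_0)\le2Q(f)+\varepsilon\|f\|^2 .
\]
Hence $Q(f)\ge h^2\|f\|^2/(30R^4)$, and \eqref{dirichlet} gives $\|zf\|\le\tau\|f\|$.

By duality, $\|wP\|\le\tau\|w\|$ for all row vectors $w$ with sum zero. The column sums have mean one and lie in $[0,1+\varepsilon]$, so $\|\bu P-\bu\|\le\sqrt{2\varepsilon/n}$. Thus $\|\pi P-\bu\|\le\tau\|\pi-\bu\|+\sqrt{2\varepsilon/n}$, and iterating proves the lemma.
\end{proof}

Regard a matching as an involution $M$ that fixes the exposed vertices. A \emph{walk} $\omega_0,\dots,\omega_t$ starts at a uniformly random exposed vertex. From $v$ it picks $a$ with probability $z(v,a)$ and moves to $M(a)$. If there are $k$ exposed vertices, we take
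\[
t=\lceil\gamma^{-1}\log(n/(\gamma^4k))\rceil=O(\log(2n/k)).
\]
The \emph{suffix} of a walk is the part that begins at its last exposed state. A walk is \emph{twisted} if its suffix contains both $v$ and $M(v)$ for some matched vertex $v$. Two walks $\omega,\omega'$ \emph{meet} if $\omega_t=M(\omega'_t)$ and this vertex is matched. They \emph{merge} if their suffixes have a common state.

Suppose that two untwisted walks meet and do not merge. Take the first state $\omega_i$ of the suffix of $\omega$ whose mate occurs in the suffix of $\omega'$, and let $\omega'_j$ be the first such occurrence. Cut the suffixes at $\omega_i$ and $\omega'_j$, and erase their loops. We get two alternating paths from distinct exposed vertices. They share only their last matched edge, which they traverse in opposite directions. Together they form an augmenting path, and it can be extracted in $O(t)$ time.

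A \emph{phase} samples $N=\lceil\sqrt{c_0kn}\,\rceil$ red walks and $N$ blue walks, where $c_0$ is a small constant. It lists the red--blue pairs that meet. For each pair it attempts the extraction above, and it keeps the result if this is an augmenting path disjoint from those already kept. It then augments along the kept paths.

\begin{lem}\label{phase}
A phase takes $O(t\sqrt{kn})$ expected time. There is a constant $k_0$ such that, if $M$ is a maximal matching and $k\ge k_0(1+\xi)$, then a phase keeps $\Omega(k/t)$ paths in expectation.
\end{lem}
\begin{proof}
Let $\mu_i$ be the law of $\omega_i$ and put $w_i=\mu_i-\bu$. By Lemma \ref{mix} and the choice of $t$,
\begin{equation}\label{norms}
\begin{gathered}
\|w_i\|\le\frac{\tau^i}{\sqrt k}+\frac{2\gamma^2}{\sqrt n},\qquad\|w_t\|\le\frac{3\gamma^2}{\sqrt n},\\
\sum_{i\le t}\|\mu_i\|=O(k^{-1/2}),\qquad\sum_{i\le t}\tau^{t-i}\|\mu_i\|=O(n^{-1/2}).
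\end{gathered}
\end{equation}
The expected number of meeting pairs is at most $N^2\|\mu_t\|^2=O(k)$. Each step of a walk takes constant time. This proves the time bound.

Choose $0<\alpha\le1/2$ with $\tau b^{2\alpha}<1$. The exposed vertices without loops form an independent set, which by \eqref{two} has size at most $n/2$. At most $b\xi$ vertices have loops. So $k\le0.6n$ if $k_0$ is large. Let $\Omega$ be the set of matched vertices $v$ for which both $\mu_t(v)$ and $\mu_t(M(v))$ lie in $[1/(2n),2/n]$. By \eqref{norms}, $|\Omega|\ge n-k-72\gamma^4n\ge n/3$. Two independent walks therefore meet in $\Omega$ with probability at least $1/(12n)$.

\emph{Twisted walks.} Suppose that $\omega_i$ is matched and $\omega_{i+s}=M(\omega_i)$, with both states in the suffix. Then $\omega_i$ lies on a closed walk of length $2s-1$. Given $\omega_i$, Lemma \ref{mix} shows that $\omega_{i+s}=M(\omega_i)$ has probability at most $\tau^s+2/\sqrt n$. Also $\mu_i(B)\le(\|\mu_i\|^2|B|)^\alpha$ for every set $B$, and $\sum_{i\le t}\|\mu_i\|^{2\alpha}=O(k^{-\alpha})$. So a walk is twisted with probability at most
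\[
\sum_{s\ge1}\tau^s\sum_{i\le t}\mu_i(B_{2s-1})+O(t^2/\sqrt n)=O\big((\xi/k)^\alpha+k^{-1/2}\big).
\]
This is below $1/400$ if $k_0$ is large. Given one walk, the other meets it in $\Omega$ with probability at most $2/n$. Hence the probability of meeting in $\Omega$ with one of the walks twisted is at most $1/(100n)$.

\emph{Merging walks.} Suppose that the walks meet and that $\omega_i=\omega'_j=v$, with both states in the suffixes. Put $s=2t-i-j$. Following $\omega$ forwards from $v$, and then $\omega'$ backwards, shows that $v\in B_{2s+1}$. By Lemma \ref{mix}, two walks that are at $v$ at times $i$ and $j$ go on to meet with probability at most
\[
\frac1n+\Big(\tau^{t-i}+\frac{2\gamma^2}{\sqrt n}\Big)\Big(\tau^{t-j}+\frac{2\gamma^2}{\sqrt n}\Big).
\]
Multiply this by $\mu_i(v)\mu_j(v)$, and sum over $i$, $j$ and $v\in B_{2s+1}$. By \eqref{norms}, all terms other than $\tau^s$ contribute $O(1/(n\sqrt k))$. For the term $\tau^s$ we use
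\[
\sum_{v\in B}\mu_i(v)\mu_j(v)\le\|w_i\|^2+\|w_j\|^2+\frac{2|B|}{n^2}.
\]
As $\tau^t\le\gamma^4k/n$, its contribution is at most
\[
\frac2\gamma\sum_{i\le t}\tau^{t-i}\|w_i\|^2+\frac2n\sum_{s\ge0}(s+1)\tau^s\Big(\frac{|B_{2s+1}|}n\Big)^\alpha\le\frac{20\gamma^2+O((\xi/k)^\alpha)}n .
\]
So if $k_0$ is large, two walks both meet and merge with probability at most $1/(100n)$.

\emph{Disjoint paths.} Call a red--blue pair \emph{good} if its walks meet in $\Omega$, are untwisted and do not merge. By the above, a pair is good with probability at least $1/(20n)$. So the expected number of good pairs is at least $c_0k/20$.

Say that two good pairs \emph{conflict} if they share a walk, or if one visits a vertex $v$ and the other visits $v$ or $M(v)$. The expected number of conflicts of the first kind is $O(N^3/n^2)=O(c_0^{3/2}k)$. A pair is good and visits $v$ with probability at most $(4/n)\sum_i\mu_i(v)$. By \eqref{norms}, the expected number of the remaining conflicts is therefore $O(N^4/(n^2k))=O(c_0^2k)$.

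Delete one pair from each conflict. For small $c_0$, this leaves a family of good pairs that has expected size at least $c_0k/40$ and whose augmenting paths are disjoint. Each of these paths meets a kept path, and a kept path has $O(t)$ vertices. The lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exp}:}
Compute $z$ and a maximal matching, and run phases. Augmentations keep the matching maximal. Whenever a further $n$ units of time have been spent on phases, perform one complete search for an augmenting path. This takes $O(n)$ time, and we stop if it finds no path.

By Lemma \ref{phase}, as long as $k\ge k_0(1+\xi)$, the expected number of phases needed to halve $k$ is $O(t)$. So the expected time until $k<k_0(1+\xi)$ is at most a constant times
\[
n+\sum_{j\ge0}\sqrt{2^{-j}n\cdot n}\,(j+1)^2=O(n).
\]
After that, $O(1+\xi)$ complete searches finish the algorithm. \qed

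\section{Conclusion}
We have shown that a maximum matching of a random graph with given degrees can be found in linear expected time for every non-critical degree distribution with exponential tails. This includes distributions for which the graph left by leaf removal is far from having a perfect matching.

The critical distributions remain open, and they are of two kinds. If $\lambda=1$, then small sets no longer expand after the contractions, and our estimates for knots and clusters fail. If $F$ has several maxima, then the inner graph or the core contains a large set of almost zero surplus. It would be interesting to know whether linear time is possible in these cases too.

\appendix
\section{Proof of Proposition \ref{generic}}
Let $\Delta=\max I$. The discriminant of the polynomial $g(g(t))-t$ is a rational function of $p$. We claim that it does not vanish at the point mass at $\Delta$. There $g(t)=(1-t)^{\Delta-1}$, so the roots are algebraic integers. At a root, $(g\circ g)'$ is $(\Delta-1)^2$ times an algebraic integer, and so it is not $1$. Hence all roots are simple for $p$ outside a proper algebraic subset. For such $p$, the formula for $F'$ gives $\lambda<1$ at every maximizer.

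Near such a $p$, the pairs $(x,y)$ in $[0,1]^2$ with $y=g(x)$ and $x=g(y)$ depend analytically on $p$. At such a pair,
\[
F(x)=\sum_jp_jh_j(x,y),\qquad h_j(x,y)=(1-x)^j+(1-y)^j+jxy-1 ,
\]
and the partial derivatives of this sum in $x$ and $y$ vanish. Extend $F(x)$ homogeneously to unnormalized $p$. Its gradient in $p$ is then $(h_j(x,y))_{j\in I}$.

Consider two distinct pairs, ordered so that $x_1<x_2\le y_2<y_1$. It suffices to show that their gradients differ. The two values of $F$ then agree only on the zero set of a nonzero analytic function. Put
\[
f(s)=(1-x_1)^s-(1-x_2)^s-(1-y_2)^s+(1-y_1)^s+(x_1y_1-x_2y_2)s .
\]
If the gradients were equal, $f$ would vanish on $I$.

If $x_1=0$, then $y_1=1$ and $f$ is strictly concave for $s>0$, so it has at most two positive zeros. If $x_1>0$, then $f''$ is a sum of exponentials whose coefficients change sign twice. By Descartes' rule of signs it has at most two real zeros. Hence $f$ has at most four real zeros, and one of them is $0$. In both cases this contradicts $|I|\ge4$. \qed

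\end{document}
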